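\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Random Matchings of Weighted Planar Bipartite Graphs\\ in Linear Time per Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Propp's generalized domino-shuffling first processes the edge weights of an Aztec diamond of order $n$, and then spends about $n^3$ operations on each random matching. The best general method since then spends about $N^{\omega/2}$ operations per matching of a planar graph with $N$ vertices, where $\omega$ is the exponent of matrix multiplication. We lower the cost per matching to $O(N)$, which is optimal, for every planar bipartite graph with arbitrary non-negative weights. The samples are exact, and the one-time preparation takes $N^{\omega/2+o(1)}$ arithmetic operations. Parts of a matching can also be generated without the rest: a $k$-by-$k$ window of a weighted Aztec diamond costs $O(k^2)$, however large the diamond is. The main tool is an inequality, derived from Dodgson condensation, which limits how much two crossing pairs of boundary arcs can interact.
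\end{abstract}

\section{Introduction}

\subsection{Background}

Let $G$ be a planar bipartite graph with vertex set $V$ and $N$ vertices, colored black and white. Each edge $e$ has a weight $\nu(e)\ge0$. A \emph{matching} will always be a perfect matching, and its weight is the product of the weights of its edges. The sum $Z$ of the weights of all matchings is assumed to be positive, and a \emph{random matching} is chosen with probability proportional to its weight. We write $Z_{b,w}$ for the weight-sum of the graph left when a black vertex $b$ and a white vertex $w$ are deleted.

Propp \cite{Pr}, extending \cite{EKLP}, showed how to generate a random matching of the Aztec diamond graph $A_n$ under any weighting. His method has two stages. The first depends only on the weights and is run once; the second is run once for each sample. Both take on the order of $n^3$ operations, although a matching has only $n(n+1)$ edges. This article gives a second stage whose cost is proportional to the size of its output.

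As in \cite{Pr}, we measure the first stage in arithmetic operations, including comparisons; the numbers that occur have polynomially many digits. We measure the second stage more strictly, in operations on words of $O(\log N)$ bits, with random words available. The weights are rational numbers with $N^{O(1)}$ digits. They may be zero, and their ratios may be exponentially large.

\begin{theorem}\label{main}
For every weighted planar bipartite graph, an expected $N^{\omega/2+o(1)}$ arithmetic operations suffice to build a table of $O(N\log N)$ words with the following property. Given the weighted graph and the table, one can generate independent, exactly distributed random matchings in expected time $O(N)$ each.
\end{theorem}

Recall that $A_n$ is an $n$-by-$n$ array of 4-cycles, called cells. The notation $\tilde O$ hides powers of a logarithm.

\begin{theorem}\label{window}
For every weighting of $A_n$, an expected $n^{\omega+o(1)}$ arithmetic operations suffice to build one table from which the restriction of a random matching can be generated exactly
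\begin{itemize}
\item[(a)] on any $k$-by-$k$ block of cells, in expected time $O(k^2)$;
\item[(b)] on any row or column of cells, in expected time $\tilde O(n^{3/2})$;
\item[(c)] on any prescribed $k$ edges, in expected time $\tilde O(n^{3/2}k^{1/4})$.
\end{itemize}
\end{theorem}

We cut the graph recursively and decide the edges on each cut before those on either side of it. A cut with $s$ edges has traditionally called for dense linear algebra on $s$-by-$s$ matrices. We handle it in expected time $\tilde O(s^{3/2})$, which is less than the time needed to read such a matrix. This is possible because the boundary matrix of any region can be cut into a few blocks of nearly low rank, once the weights have been suitably rescaled. Where the blocks lie depends on the weights, but a binary search finds them.

Several ingredients are borrowed.
\begin{itemize}
\item Sampling along separators, by means of nested dissection \cite{LRT}, is due to Wilson \cite{W2}; see also \cite{MS,TM}. Our decomposition follows the pattern of \cite{KMS,ST}.
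\item Compressing the matrices of nested dissection by low-rank blocks is a standard idea for elliptic equations \cite{XCGL}.
\item The link between matchings and total positivity comes from Postnikov's theory \cite{Pos,La,Sp}.
\item The path-switching inequality behind our rescaling is of the kind used by Jerrum, Sinclair and Vigoda \cite{JSV}.
\item Getting exact samples by raising the precision only when a decision is in doubt is the method of \cite{DZ}.
\end{itemize}

\subsection{Two examples}

Diabolo-tilings of a fortress of order $n$, the main application in \cite{Pr}, are the matchings of a planar bipartite graph with $O(n^2)$ vertices. Theorem \ref{main} produces each tiling in time $O(n^2)$. For the corresponding weighting of the Aztec diamond, Theorem \ref{window} produces a small patch near the frozen boundary, or in the central region, at a cost that depends only on the size of the patch. Periodicity plays no part, so the same bounds hold for disordered weights.

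The second example is not a lattice. The spanning trees of a weighted planar digraph, directed towards a given root, correspond to the matchings of a weighted planar bipartite graph of comparable size \cite{KPW}. So these trees can be generated in linear time each, whatever the hitting times of the underlying random walk.

\subsection{Evaluation and comparison of the algorithms}

Wilson \cite{W2} generates a random matching of a planar graph in $O(N^{3/2})$ arithmetic operations, which on $A_n$ equals the cost of shuffling. Mucha and Sankowski \cite{MS} lowered the exponent to $\omega/2$. Here $\omega<2.372$, and a recent preprint \cite{OA} announces $\omega\le9/4$. These algorithms also cover non-bipartite graphs, but they pay the full price for every sample, and exactness requires numbers of polynomial length. In our setting, $k$ samples cost $N^{\omega/2+o(1)}+O(kN)$ in place of $kN^{\omega/2+o(1)}$.

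Two other approaches should be mentioned. Matchings can be converted to directed spanning forests \cite{KPW,KS} and sampled by loop-erased walks \cite{W1}, at a cost governed by hitting times. Samplers for general determinantal processes can also exploit preprocessing, but the one in \cite{BTA}, for instance, still takes time cubic in the size of the sample. Neither approach gives a linear bound.

We do not speed up the \emph{first} sample. Our preparation computes $Z$ exactly, and Curticapean and Wang \cite{CW} have shown that the exponent $\omega/2$ is optimal for doing that with algebraic circuits. Their theorem does not apply to sampling; see section 9.

\subsection{Overview of article}

Sections 2, 3 and 4 describe the three parts of the method: preparing the graph, compressing the boundary matrices, and generating the matching. Sections 5, 6 and 7 justify them in the same order, which proves Theorem \ref{main}. Section 8 proves Theorem \ref{window}, and section 9 lists what remains open.

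\section{Preparing the graph: the algorithm}

\paragraph{Pruning.}
Discard the edges of weight 0. Replace each vertex of degree $d>3$ by a path on $2d-1$ vertices with edges of weight 1, and attach the $d$ old edges, in cyclic order, to the odd-numbered vertices of the path. Find one matching \cite{MS}. A computation of strong components then identifies the edges that lie in no matching; discard these too.

The components of the result can be treated separately. If a component is a single edge, give it weight 1. Every other component is 2-connected and has $Z_{b,w}>0$ for all $b$ and $w$ \cite[section 4.1]{LP}. Until section 8 we assume that $G$ is such a component, with all degrees at most 3. Fix a white vertex $w_0$.

\paragraph{Cutting.}
Draw $G$ on the sphere, and let $\partial X$ be the set of edges with exactly one end in $X$. Call $X$ a \emph{disk} if it is cut off by a simple closed curve that crosses each edge of $\partial X$ once and meets the graph nowhere else. The curve orders $\partial X$ cyclically.

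A \emph{junction} is a partition of $V$ into three disks $X_0,X_1,X_2$, cut out by three arcs with common endpoints. We allow $X_0$ to be empty. Let $T$ be the set of edges between $X_1$ and $X_2$, let $P$ be those between $X_1$ and $X_0$, and let $Q$ be those between $X_2$ and $X_0$. The \emph{size} of the junction is $s=|P|+|Q|+|T|$.

Build a binary tree of disks with root $V\setminus\{w_0\}$ and single vertices as leaves, in which each internal node $X$ with children $X_1,X_2$ gives a junction $(V\setminus X,X_1,X_2)$. Add the initial junction $(\emptyset,V\setminus\{w_0\},\{w_0\})$. Section 5 shows how to do this in time $\tilde O(N)$ so that
\begin{equation}\label{sizes}
\sum_{\text{junctions}}s^{7/4}=O(N),\qquad
\sum_{\text{junctions}}s^{p}=O(N^{p/2}\log N)\quad(2\le p\le3).
\end{equation}

\paragraph{Gluing.}
A \emph{state} of a disk $X$ is a set of edges, each with an end in $X$, that covers every vertex of $X$ exactly once. Its weight is the product of the weights of those of its edges whose white end lies in $X$. An edge of $\partial X$ is \emph{incoming} if it is used and its white end is in $X$, or if it is unused and its black end is in $X$. In a matching of $G$, an edge between two disks is incoming for exactly one of them.

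Let $Z_X(I)$ be the total weight of the states whose set of incoming edges is $I$. Number $\partial X$ in cyclic order. Then there are a scalar $c$ and a real $k$-by-$|\partial X|$ matrix $A$ such that
\[
Z_X(I)=c\,\Delta_I(A)\quad\text{if }|I|=k,\qquad Z_X(I)=0\quad\text{otherwise},
\]
where $\Delta_I$ is the maximal minor on the columns $I$ (see \cite[Theorem 3]{Sp} and \cite{La}). We call $(c,A)$ a \emph{signature} of $X$. To start the numbering one step later, move the first column to the end and multiply it by $(-1)^{k-1}$.

Signatures are computed from the leaves up. For a white vertex, $A$ is the row of incident weights. For a black vertex of degree $d$, it is any $(d-1)$-by-$d$ matrix whose maximal minors equal 1. At a junction, list $\partial X_1$ as $(P,t_1,\dots,t_q)$ and $\partial X_2$ as $(t_q,\dots,t_1,Q)$. Put $\sigma_{t_j}=(-1)^{q-j}$ and
\[
\Phi=\begin{pmatrix}A_1[P]&A_1[t_1,\dots,t_q]&0\\
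0&A_2[t_1,\dots,t_q]\operatorname{diag}(\sigma)&A_2[Q]\end{pmatrix},
\]
where brackets select columns. We will check that
\begin{equation}\label{glue}
Z_{X_1\cup X_2}(I)=\sum_{J\subseteq T}Z_{X_1}\bigl((I\cap P)\cup J\bigr)\,
Z_{X_2}\bigl((T\setminus J)\cup(I\cap Q)\bigr)=c_1c_2\,\Delta_{I\cup T}(\Phi).
\end{equation}
Use row operations to turn the columns $T$ into the first $q$ unit vectors. Delete these rows and columns, multiply the columns $P$ by $(-1)^q$, and adjust the scalar. The result is a signature of $X_1\cup X_2$, found in $s^{\omega+o(1)}$ operations.

\paragraph{Rescaling.}
Now pass down the tree and compute in the same way the signature of each complement $V\setminus X$, under the rule that $w_0$ is left uncovered. One starts with $k=0$ and $c=1$ for the disk $\{w_0\}$, and skips the white leaves. At a black leaf $b$ the result is the number $\beta(b)=Z_{b,w_0}$. Put
\[
\alpha(w)=1\big/\max_{b\sim w}\nu(wb)\beta(b),
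\]
and replace each weight $\nu(wb)$ by $\alpha(w)\beta(b)\nu(wb)$. This does not change the distribution of the random matching. We will show that afterwards
\begin{equation}\label{gauge}
\nu(e)\le1\ \text{ for all }e,\qquad Z_{b,w}\le2Z\ \text{ for all }b,w.
\end{equation}
Recompute the ordinary signatures with the new weights.

\paragraph{Choosing charts.}
Let $m=|\partial X|$. If $Z_X(S)>0$, we may normalize $A$ to have the identity matrix in the columns $S$. The other columns form a matrix $C$, with rows indexed by $S$ and columns by $\partial X\setminus S$, which we call a \emph{chart}. Choose $S$ with probability proportional to $\Delta_S(A)^2$, and repeat until all entries of $C$ have absolute value at most $m$. Record one such chart for each of the disks $X_1,X_2$ of every junction.

\section{Compressing a chart: the algorithm}

Consider a chart $C$ at a junction of size $s\ge s_0$, where $s_0$ is a large constant. Smaller junctions are not compressed. Put
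\[
\eps=s^{-120},\qquad r=\lceil c_0\log(s/\eps)\rceil,
\]
with $c_0$ another large constant.

For disjoint sets $U,U'\subseteq\partial X$, let $C[U,U']$ be the block with rows $U\cap S$ and columns $U'\setminus S$. Apply Gaussian elimination to it, always pivoting on a largest entry, and stop when no remaining entry exceeds $\eps$ in absolute value. Call the pair $\{U,U'\}$ \emph{light} if this takes fewer than $r$ pivots for both $C[U,U']$ and $C[U',U]$. In that case each block has been written, to within $\eps$ in every entry, as a sum of fewer than $r$ matrices of rank one.

\begin{lemma}[Crossing lemma]\label{cross}
If $U_1,U_2,U_3,U_4$ lie in four disjoint arcs of $\partial X$, in this cyclic order, then $\{U_1,U_3\}$ or $\{U_2,U_4\}$ is light.
\end{lemma}

One cannot say in advance which pair it will be. A disk crossed by many parallel paths can have an identity matrix as the block joining their ends.

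Picture $\partial X$ as the sides of a convex polygon. We will triangulate it. Each chord we draw becomes a side of two smaller polygons and carries no row or column. (If $m<3$, add dummy sides of the same kind.) A polygon with $p\ge8$ sides is treated as follows.
\begin{enumerate}
\item Divide its sides into four arcs, each with at least $\lfloor p/4\rfloor$ sides. Two opposite arcs $L,R$ form a light pair. Record this pair.
\item Take one of the two gaps between $L$ and $R$. Cut it into a half $U$ next to $L$ and a half $U'$ next to $R$. If $\{L,U'\}$ is light, record it and add $U'$ to $R$. Otherwise $\{U,R\}$ is light; record it and add $U$ to $L$.
\item Repeat step 2 until the gap is a single side $e$. Record $\{\{e\},R\}$, which has rank at most one, and add $e$ to $L$. Close the other gap in the same way.
\item Draw the chord separating $L$ from $R$, and recurse on the two new polygons.
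\end{enumerate}
If $4\le p<8$, take $L$ to be two adjacent sides and $R$ the rest, record $\{L,R\}$, and go to step 4. In a triangle, record the three pairs of sides.

Every entry of $C$ belongs to exactly one recorded pair. Adding up the rank-one terms gives a matrix $\hat C=\sum uv^{\mathsf T}$ within $\eps$ of $C$ in every entry.

Finally we turn $\hat C$ into a \emph{circuit}. Take the plane tree dual to the triangulation, with a node for each triangle and a leaf for each $e\in\partial X$. The leaf $e$ holds a variable $x_e$. The variables with $e\in S$ are the \emph{inputs}, and the circuit computes the others as $x_j=\sum_{i\in S}x_i\hat C_{ij}$. For each term $uv^{\mathsf T}$, it works in the subtree of the polygon where the term was recorded. It accumulates $\sum_iu_ix_i$ towards one triangle of that subtree, copies the total back to the other triangles, and adds $v_j$ times the total into $x_j$. Every variable other than an input is defined by one linear equation, which involves only its own node and the neighboring nodes.

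\section{Generating a random matching: the algorithm}

Visit the junctions from the top down. On arrival at a junction, the edges in $P\cup Q$ have been decided, and we decide those in $T$ one at a time in a fixed order. For $t\in T$, let $p_t$ be the probability that $t$ is incoming for $X_1$, given the earlier decisions. We declare it incoming for $X_1$ exactly when $U_t<p_t$, where the $U_t$ are independent uniform numbers in $[0,1]$ whose digits are drawn as needed. The output then has the right distribution, and the task is to make the comparisons quickly.

Let $A_1,A_2$ be the matrices of $X_1,X_2$, normalized as in their charts. For row vectors of inputs $\xi_1,\xi_2$, put $x=\xi_1A_1$ and $y=\xi_2A_2$. Form the square matrix $F$ whose rows are the following linear functions of $(\xi_1,\xi_2)$:
\begin{itemize}
\item $x_e$, for each decided edge $e$ that is incoming for $X_1$;
\item $y_e$, for each decided edge $e$ that is incoming for $X_2$;
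\item $x_t+\sigma_ty_t$, for each undecided $t\in T$.
\end{itemize}
It has at most $s$ rows. Let $\mathbf e_t$ be the unit vector belonging to the row of $t$. We will see that
\begin{equation}\label{prob}
p_t\text{ is the value of }x_t\text{ at the solution of }F\xi=\mathbf e_t.
\end{equation}

Replace the two charts by their circuits, treating all circuit variables as unknowns and adding their defining equations as rows. This gives a larger, sparse square matrix $E$. With $\kappa=s^{30}$, compute
\[
\rho=\frac{\det(E^{\mathsf T}E+2\kappa^{-2}I)}{\det(E^{\mathsf T}E+\kappa^{-4}I)}
\]
to within one percent. Also compute, to within $1/\kappa$, the coordinate $x_t$ of the vector $z$ that minimizes $\|Ez-\mathbf e_t\|^2+\kappa^{-4}\|z\|^2$. Call the result $\tilde p$, and let $\tilde U$ be $U_t$ read to within $1/\kappa$. There are three levels of effort.
\begin{enumerate}
\item If the computed $\rho$ is at most $3/2$ and $|\tilde U-\tilde p|>4/\kappa$, decide $t$ by comparing $\tilde U$ with $\tilde p$.
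\item If level 1 fails, or if $s<s_0$, finish the junction by the same rule with $\kappa=N^{c}$, for a large constant $c$. Here we use the uncompressed charts, rounded to within $\kappa^{-4}$, and the circuits that compute each $x_j$ or $y_j$ directly from the inputs. Dense linear algebra does this in $O(s^4)$ word operations.
\item If level 2 fails, finish the junction by computing each $p_t$ exactly from the weighted graph. Kasteleyn's method \cite{Ka} does this in polynomial time.
\end{enumerate}
The same numbers $U_t$ are used at all levels. The table holds the circuits and the rounded charts.

It remains to organize level 1. Join the two leaves that belong to each $t\in T$ by a new \emph{connector} node, which holds the row of $t$. The two trees and the connectors form a connected planar network with $O(s)$ nodes and degrees at most 3. Split it into a hierarchy of pieces by Lemma \ref{pieces} below.

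For either shift $\delta\in\{2\kappa^{-2},\kappa^{-4}\}$, the form $\|Ez\|^2+\delta\|z\|^2$ is a sum of one quadratic form per node. The \emph{inside form} of a piece $Y$ is the sum over its nodes, minimized over the variables held at those nodes of $Y$ that touch no edge of $\partial Y$. The \emph{outside form} is defined in the same way from the complement of $Y$. With each form we keep the product of the pivots used in the minimization.

Compute all inside forms from the bottom up, and then traverse the hierarchy depth first. On entering a piece, compute its outside form from the outside form of its parent and the current inside forms of its siblings. On leaving it, recompute its inside form from those of its children. At a connector, the two forms together give the determinant and the coordinate $x_t$ of the minimizer. There we decide $t$ and update its row. Thus $T$ is decided in the order of the traversal.

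\section{Preparing the graph: the proof}

We begin with the decomposition.

\begin{lemma}\label{pieces}
Let $H$ be a connected planar graph with $n$ vertices and degrees at most 3. In time $O(n\log n)$ one can build a rooted tree of connected vertex sets, called pieces, with the whole vertex set as root and single vertices as leaves, such that:
\begin{itemize}
\item each piece other than a leaf is partitioned by its $O(1)$ children;
\item $H-Y$ has $O(1)$ components for each piece $Y$;
\item $\sum_Y|\partial Y|^p$ is $O(n)$ for $p=7/4$, and is $O(n^{p/2}\log n)$ for $2\le p\le3$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Miller's theorem \cite{Mi}. Suppose a 2-connected plane graph has $n'$ vertices, faces of bounded length, and face weights none of which exceeds $2/3$ of the total. Then one can find, in linear time, a simple cycle of length $O(\sqrt{n'})$ with at most $2/3$ of the weight on each side.

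Suppose a connected set $Y$ carries vertex weights, none more than a quarter of the total. We claim that $Y$ can be split into two connected parts, each with at least a quarter of the weight, by cutting $O(\sqrt{|Y|})$ edges. If no bridge of $H[Y]$ does this, direct each bridge towards its heavier side, and take a 2-edge-connected component $K$ with no outgoing bridge. Each part hanging from $K$ has less than a quarter of the weight, so $K$ is not a single vertex. As degrees are at most 3, $K$ is 2-connected and each of its vertices meets at most one bridge. Move the hanging weight onto $K$; each vertex then has less than half of the total. Now apply Miller's theorem to the dual of $K$, with its edges subdivided. A simple cycle in the dual splits $K$ into two connected parts, which proves the claim.

A piece with at most 24 vertices is split into single vertices. On a larger piece $Y$, consider three weightings. The first counts vertices. The second counts ends of edges of $\partial Y$. The third gives, for each component of $H-Y$, one unit to some adjacent vertex. No vertex has weight above 3. For each weighting in turn, use the claim to bisect parts until none has weight above the larger of 12 and $1/64$ of the total. This takes $O(1)$ bisections. The resulting parts $Y_i$ are the children of $Y$, and $|Y_i|\le|Y|/2$.

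Let $h(Y)$ be the number of components of $H-Y$. A component of $H-Y_i$ either contains a sibling of $Y_i$, or is a component of $H-Y$ whose unit of weight lies in $Y_i$. So $h(Y_i)\le h(Y)/64+O(1)$, and $h$ stays bounded.

Let $Y_i$ inherit $a_i$ edges of $\partial Y$. Then $\sum a_i=|\partial Y|$, each $a_i$ is at most $\max(12,|\partial Y|/64)$, and $|\partial Y_i|\le a_i+O(\sqrt{|Y|})$. For $3/2\le p\le3$ it follows that
\[
\sum_i|\partial Y_i|^p\le4\sum_ia_i^p+O(|Y|^{p/2})\le\tfrac12|\partial Y|^p+O(|Y|^{p/2}).
\]
Summing over all pieces gives $\sum_Y|\partial Y|^p=O(\sum_Y|Y|^{p/2})$. The pieces with $2^j\le|Y|<2^{j+1}$ are disjoint, so there are at most $n/2^j$ of them. The stated bounds follow.
\end{proof}

Pieces can have holes, so they need not be disks. To obtain disks, apply Lemma \ref{pieces} to $G$ and consider all the splits $\{D,V\setminus D\}$, where $D$ is a component of $G-Y$ for some piece $Y$. Both sides of such a split are connected. The edges between them therefore form a simple cycle in the dual, and both sides are disks.

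No two of these splits cross. Indeed, let $D,D'$ come from pieces $Y,Y'$. If $D$ misses $Y'$, then $D$ lies inside $D'$ or is disjoint from it; the case where $D'$ misses $Y$ is symmetric. Otherwise $Y$ and $Y'$ are disjoint, with $Y'\subseteq D$ and $Y\subseteq D'$. Then the connected set $V\setminus D$ misses $Y'$ and meets $D'$, so it lies inside $D'$.

Hence the sides that avoid $w_0$ form a tree under inclusion. Since $G$ is 2-connected, this tree contains $V\setminus\{w_0\}$ and all its single vertices. Let a node $X$ have children $X_1,\dots,X_k$, and put $X_0=V\setminus X$. We claim that $k=O(1)$. Take a minimal piece $Y$ that meets two of $X_0,\dots,X_k$. Each child of $Y$ lies within a single $X_i$. So does each component of $G-Y$, because every split has one side within a single $X_i$, and the side containing $Y$ is not that one. These $O(1)$ sets partition $V$, which proves the claim.

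To make the tree binary, contract each $X_i$ to a point. The result is 2-connected, so its vertices can be ordered, starting at $X_0$, with every initial and final segment connected \cite{ET}. While $k\ge3$, merge the last two sets in such an order into a new node. When three sets remain, the dual of the contracted graph consists of three paths with common ends, so we have a junction.

The size of each junction is at most $\sum_{i\ge1}|\partial X_i|$ for the node it came from. Each original disk has its boundary inside $\partial Y$ for some piece $Y$, and each piece accounts for $O(1)$ disks. This gives \eqref{sizes}. If sets are stored by their boundaries and cardinalities, the construction takes time $\tilde O(N)$; the nesting can be read off by walking around a spanning tree with a stack.

Next we check \eqref{glue}. The first equality is the definition of a state. For the second, expand $\Delta_{I\cup T}(\Phi)$ along the rows of $A_1$. View $J$ as a subset of $\{1,\dots,q\}$, of size $a$. The Laplace expansion, the reversal of the columns of $A_2$, and the factors $\sigma$ together give the term of $J$ the sign $(-1)^\theta$, where
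\[
\theta=\sum_{j\in J}j-\binom{a+1}2+\binom{q-a}2+\sum_{j\notin J}(q-j)
\equiv(q-a)(q+a+1)\equiv0\pmod2 .
\]
So every term appears with a plus sign. This calculation is purely algebraic and applies equally when $w_0$ is left uncovered. The columns $T$ are independent whenever the glued function is not zero. In the upward pass this holds because $Z>0$. In the downward pass it holds because $X$ contains a black vertex $b$, and $Z_{b,w_0}>0$.

\begin{lemma}
The rescaled weights satisfy \eqref{gauge}.
\end{lemma}

\begin{proof}
The bound $\nu\le1$ is immediate. For the other bound it suffices to show, in the original weights, that
\begin{equation}\label{switch}
\nu(wb')\,Z_{b,w}\,Z_{b',w_0}\le2\,Z\,Z_{b,w_0}
\end{equation}
for every edge $wb'$ and every black vertex $b$. Indeed, maximizing over $b'$ gives $Z_{b,w}/(Z\alpha(w)\beta(b))\le2$, and the left side is the new value of $Z_{b,w}/Z$.

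If $b=b'$ or $w=w_0$, then \eqref{switch} follows from $\nu(wb')Z_{b',w}\le Z$. Otherwise, superimpose a matching of $G-b-w$ and a matching of $G-b'-w_0$. The alternating path that starts at $w$ ends at $b$ or at $w_0$. Exchange the two matchings along this path, and add the edge $wb'$ to the second one. In both cases we obtain a matching of $G$ and a matching of $G-b-w_0$, with the same combined weight. Within each case the operation can be undone, so \eqref{switch} holds.
\end{proof}

Finally we consider the charts. The entries of $C$ are the numbers $\pm\Delta_{S'}/\Delta_S$, where $S'$ differs from $S$ by one exchange. So the expected sum of their squares is at most $k(m-k)\le m^2/4$, and each trial succeeds with probability at least $3/4$. (This is the usual volume-sampling argument \cite{AB}.)

The random set $S$ is determinantal, with kernel $\Pi=A^{\mathsf T}(AA^{\mathsf T})^{-1}A$. To sample it, sample its intersection with the first half of the indices recursively. Then sample the rest recursively from the kernel $\Pi_{22}-\Pi_{21}(\Pi_{11}-D)^{-1}\Pi_{12}$, where $D$ is the diagonal indicator of the indices rejected so far \cite{Pou}. A trial thus costs $m^{\omega+o(1)}$ operations in expectation. By \eqref{sizes}, all of section 2 costs $N^{\omega/2+o(1)}$.

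\section{Compressing a chart: the proof}

A matrix is \emph{totally nonnegative} if all its minors are nonnegative. We use two classical facts \cite{Pi}. Such a matrix is a limit of matrices whose minors are all positive. And if it is square, its determinant is at most the product of the determinants of any two complementary diagonal blocks (Fischer's inequality).

\begin{lemma}\label{dodgson}
Let $M$ be a totally nonnegative $2r$-by-$2r$ matrix, and let $\Lambda\ge2$. Suppose that all minors of order at most $r$ are at most $\Lambda$, and that the upper right and lower left $r$-by-$r$ minors are at least $1/\Lambda$. Then $r^2=O(\log\Lambda)$.
\end{lemma}

\begin{proof}
We may assume that $r$ is large and, after doubling $\Lambda$, that all minors are positive. Let $T_h(a,b)$ be the minor on rows $a+1,\dots,a+h$ and columns $b+1,\dots,b+h$, with $T_0=1$. Dodgson's condensation identity, which also underlies the lemma in \cite[section 6]{Pr}, says that
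\begin{equation}\label{cond}
T_h(a,b)\,T_h(a+1,b+1)=T_h(a+1,b)\,T_h(a,b+1)+T_{h+1}(a,b)\,T_{h-1}(a+1,b+1).
\end{equation}

First we bound these minors from below in the upper left quarter. Let $h\ge1$ and $0\le a,b\le r-h$. Fischer's inequality, applied twice in each corner block, gives $T_h(a,a+r)\ge\Lambda^{-3}$ and $T_h(b+r,b)\ge\Lambda^{-3}$. Dropping the last term of \eqref{cond} and multiplying the resulting inequalities over a rectangle gives
\[
T_h(a,b)\,T_h(b+r,a+r)\ge T_h(a,a+r)\,T_h(b+r,b).
\]
Hence $f(a,b,h)=\log T_h(a,b)$ satisfies $|f|\le7\log\Lambda$ in this range.

Next we apply $(x+y)^2\ge4xy$ to the right side of \eqref{cond}. The result is $\mathcal Df\ge\log4$, where
\begin{align*}
\mathcal Df(a,b,h)={}&2f(a,b,h)+2f(a+1,b+1,h)-f(a+1,b,h)-f(a,b+1,h)\\
&-f(a,b,h+1)-f(a+1,b+1,h-1).
\end{align*}
The operator $\mathcal D$ annihilates affine functions, and so does its adjoint $\mathcal D^*$. Fix a smooth, nonzero function $\phi\ge0$ with compact support in $(0,1/3)^3$, and put $\phi_r(x)=\phi(x/r)$ for $x\in\mathbb Z^3$. By Taylor's theorem, $\mathcal D^*\phi_r=O(r^{-2})$. Its support has $O(r^3)$ points, all in the range where $f$ was bounded. Therefore
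\[
\log4\sum\phi_r\le\sum\phi_r\,\mathcal Df=\sum f\,\mathcal D^*\phi_r=O(r\log\Lambda).
\]
The left side has order $r^3$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cross}]
Suppose that neither pair is light. A product of pivots is a minor up to sign, so each pair supplies an $r$-by-$r$ minor of $C$ with absolute value above $\eps^r$. The two row sets lie in adjacent arcs among the four, and the two column sets lie in the other two. We may therefore name them so that they occur in the cyclic order $R_1,R_2,Y_1,Y_2$, with the minors on $(R_1,Y_1)$ and $(R_2,Y_2)$. Start the numbering of $\partial X$ at $R_1$. This affects only signs, because
\[
|\det C[R,Y]|=Z_X\bigl((S\setminus R)\cup Y\bigr)/Z_X(S).
\]

For $i\in R_1\cup R_2$ and $j\in Y_1\cup Y_2$, let $n(i,j)$ count the elements of $S$ strictly between $i$ and $j$. Put $M_{ij}=(-1)^{n(i,j)}C_{ij}$, with the rows listed in decreasing order and the columns in increasing order. Since $n(i,j)$ is a function of $j$ minus a function of $i$, this only changes the signs of whole rows and columns.

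Take rows $i_1>\dots>i_a$ and columns $j_1<\dots<j_a$. Replacing each $i_u$ by $j_u$ in the ordered list $S$ creates $\sum_un(i_u,j_u)$ inversions. So the corresponding minor of $M$ equals a maximal minor of $A$, and is nonnegative.

Thus $M$ is totally nonnegative, and its corner blocks are $(R_2,Y_2)$ and $(R_1,Y_1)$. Its entries are at most $s$, and $r\le s$. Lemma \ref{dodgson} applies with $\Lambda=(s^2/\eps)^r$ and gives $r=O(\log(s/\eps))$, with an absolute constant. This is a contradiction when $c_0$ is large.
\end{proof}

We also need to know the size of the circuit. A polygon with $p\ge8$ sides is cut into polygons with at most $p-\lfloor p/4\rfloor+1$ sides, so the recursion has depth $O(\log s)$. Each polygon records $O(\log s)$ pairs, and each pair gives $O(\log s)$ terms. Hence \emph{each node holds $O(\log^3s)$ variables}. A test for lightness in a polygon with $p$ sides costs $O(rp^2)$, so the whole compression takes $\tilde O(s^2)$ operations.

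In a term $uv^{\mathsf T}$, the vector $u$ consists of elimination multipliers, which are at most 1 in absolute value, and $v$ is a pivot row. By Wilkinson's bound, $r$ steps of complete pivoting increase the largest entry by a factor $r^{O(\log r)}$ at most \cite[chapter 9]{Hi}. For $s\ge s_0$ this factor is less than $s$, so the entries of $v$ are at most $s^2$ in absolute value.

Rounding a coefficient for the table takes $O(\log N)$ arithmetic operations. With \eqref{sizes}, this proves the bounds on the preparation time and the size of the table in Theorem \ref{main}.

\section{Generating a random matching: the proof}

Given the decisions on $P\cup Q$, the matching inside $X_1\cup X_2$ is independent of the matching outside. Expand each undecided row of $F$ as the sum of its two terms. The sign calculation for \eqref{glue} shows that $c_1c_2|\det F|$ is the total weight of the states of $X_1\cup X_2$ that agree with the decisions so far. In particular $F$ is invertible. Replacing the row of $t$ by $x_t$ keeps just the terms in which $t$ is incoming for $X_1$. Cramer's rule now gives \eqref{prob}.

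Let $\hat F$ be formed like $F$ from the approximate charts. List the inputs first among the unknowns, and the circuit equations last among the rows. Then
\begin{equation}\label{block}
E=\begin{pmatrix}F_1&F_2\\B&L\end{pmatrix},\qquad\hat F=F_1-F_2L^{-1}B,
\end{equation}
where $L$ is triangular with unit diagonal. So $\hat F^{-1}$ is a block of $E^{-1}$. All matrix norms below are operator norms.

\begin{lemma}\label{sound}
Every decision made at level 1 or 2 agrees with the comparison of $U_t$ and $p_t$.
\end{lemma}

\begin{proof}
At both levels the charts are accurate to within $\kappa^{-4}$, so $\|F-\hat F\|\le s\kappa^{-4}$. Also $\kappa\ge4s^3$. In terms of the singular values $\lambda$ of $E$,
\begin{equation}\label{rho}
\rho=\prod_\lambda\frac{\lambda^2+2\kappa^{-2}}{\lambda^2+\kappa^{-4}}.
\end{equation}
Every factor is at least 1, and a factor with $\lambda\le1/\kappa$ is at least 2. So when a decision is made we have $\|E^{-1}\|\le\kappa$. It follows that $\|\hat F^{-1}\|\le\kappa$ and $\|F^{-1}\|\le2\kappa$, and hence
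\[
\|F^{-1}-\hat F^{-1}\|\le2s\kappa^{-2}.
\]

The linear function $x_t$ has norm at most $s^{3/2}$, and the approximation changes it by at most $\sqrt s\,\kappa^{-4}$. So $p_t$ differs from the coordinate $x_t$ of $E^{-1}\mathbf e_t$ by at most $3s^{5/2}\kappa^{-2}\le1/\kappa$. The minimizer $z$ differs from $E^{-1}\mathbf e_t$ by at most
\[
\max_\lambda\frac{\kappa^{-4}}{\lambda(\lambda^2+\kappa^{-4})}\le\frac1\kappa .
\]
Including the rounding error, $|\tilde p-p_t|\le3/\kappa$. Since $|\tilde U-U_t|\le1/\kappa$, the comparison is correct.
\end{proof}

So the output is exact. The decisions are those of the ideal process driven by the true $p_t$, and we may estimate the running time under that process. Some sequences of decisions make $F$ nearly singular, but \eqref{gauge} ensures that they are rare.

\begin{lemma}\label{inverse}
At each fixed step of any junction, $\mathbb E\|F^{-1}\|\le4s^2$.
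\end{lemma}

\begin{proof}
Call the decisions made so far on $P\cup Q\cup T$ a \emph{history}. If $I_0$ is its set of incoming edges for $X_0$, then its probability is
\[
Z_{X_0}(I_0)\,c_1c_2|\det F|/Z .
\]
Fix an edge $e$ and an input, say $x_f$; the inputs $y_f$ are treated in the same way. Consider the entry of $F^{-1}$ belonging to $x_f$ and the row of $e$, counting it as zero when $e$ has no row. It equals $\det F'/\det F$, where $F'$ has the row of $e$ replaced by $x_f$.

Multiply by the probability of the history, so that $|\det F|$ cancels. Then expand the undecided rows of $F'$ and use the triangle inequality. The contribution of the history is at most a sum of terms
\[
Z_{X_0}(I_0)\,Z_{X_1}(I_1)\,Z_{X_2}(I_2)/Z,
\]
where $I_1$ and $I_2$ index the $x$-rows and $y$-rows in the expansion. The triple $(I_0,I_1,I_2)$ determines the history, except perhaps for the decision on $e$. So each triple arises at most twice.

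If $e=f$, every edge of the junction lies in exactly one of the three sets. The triples then describe matchings of $G$, of total weight at most $Z$.

Suppose that $e\ne f$. A term with a repeated row vanishes. In every other term, $e$ is incoming on neither side, $f$ is incoming on both sides, and each remaining edge is incoming on exactly one side. This means that $e$ is used only by the disk containing its black end $b$, while $f$ is used only by the disk containing its white end $w$. Remove $e$ and $f$ from the three states and take their union. This is an injective map to the matchings of $G-b-w$, and it drops a factor $\nu(f)\le1$ from the weight. So the total weight is at most $Z_{b,w}\le2Z$.

Each entry therefore has expected absolute value at most 4. There are at most $s$ edges and at most $s$ inputs, and the norm is at most the sum of the absolute values of the entries.
\end{proof}

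We can now bound the chance of leaving each level. By Markov's inequality, applied at each of at most $s$ steps,
\begin{equation}\label{tail}
\Pr\bigl[\|F^{-1}\|>K\text{ at some step of the junction}\bigr]\le4s^3/K .
\end{equation}

At level 1, the matrix $E$ has $O(s\log^3s)\le s^2$ rows. In \eqref{block}, the entries of $F_2$ and $B$ are at most 1 in absolute value. There is at most one directed path between two non-input variables of a circuit, and its coefficient is 1 or an entry of some $v$. So the entries of $L^{-1}$ are at most $s^2$ in absolute value, and block inversion gives
\[
\|E^{-1}\|\le s^{13}\bigl(1+\|\hat F^{-1}\|\bigr).
\]
If $\|F^{-1}\|\le s^8$, then $\|\hat F^{-1}\|\le2s^8$ and $\|E^{-1}\|\le s^{22}$. By \eqref{rho} we get $\rho\le\exp(2s^{-14})$, so the test on $\rho$ is passed. The other test can then fail only if $|U_t-p_t|\le8/\kappa$. Hence level 1 fails somewhere in the junction with probability at most
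\[
4s^{-5}+16s/\kappa=O(s^{-5}).
\]

At level 2 we have $L=I$, and $\|E^{-1}\|\le N^{O(1)}(1+\|\hat F^{-1}\|)$ with an exponent independent of $c$. The same argument, with $K=\sqrt\kappa$ in \eqref{tail}, shows that level 2 fails with probability at most $N^{O(1)-c/2}$. When $c$ is large, the expected cost of level 3 is therefore $O(1)$ per junction. This includes reading further digits of the $U_t$, since the unread digits are uniform and each has probability at least $1/2$ of settling the comparison.

It remains to count the work at level 1. The inside and outside forms of a piece $Y$ involve only the variables held at ends of edges of $\partial Y$, and there are $O(|\partial Y|\log^3s)$ of these. The variables eliminated from a form occur in no term outside it, so the updates of section 4 are valid. Each form is computed $O(1)$ times, by dense elimination from $O(1)$ neighboring forms. Lemma \ref{pieces}, with $p=3$, bounds the total by $O(s^{3/2}\log^{10}s)$ operations.

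These operations need only $O(\log s)$ digits. The forms used at any one connector make up a single symmetric elimination of the positive definite matrix $E^{\mathsf T}E+\delta I$, in some order of the variables. The norms of this matrix and its inverse are $s^{O(1)}$, whatever the history. With unit roundoff $\tau$, such an elimination is exact for a matrix within $s^{O(1)}\tau$ of the true one, regardless of the order of the additions \cite[chapter 10]{Hi}. Rounding the circuit coefficients has an effect of the same size. So a sufficiently small power $\tau=s^{-O(1)}$ gives the accuracy required in section 4. The same reasoning shows that $O(\log N)$ digits suffice at level 2.

Altogether, a junction of size $s$ takes expected time
\begin{equation}\label{cost}
O(s^{3/2}\log^{10}s)+O(s^{-5})\cdot O(s^4)+O(1).
\end{equation}
This is $O(s^{7/4})$, and summing by \eqref{sizes} gives $O(N)$. Theorem \ref{main} is proved.

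\section{Windows and cross-sections of Aztec diamonds}

The bound \eqref{cost} holds for any junction in a graph satisfying \eqref{gauge}. The only requirement is that $P\cup Q$ has already been decided with the correct distribution. (If $T$ is empty, there is nothing to do.) To prove Theorem \ref{window}, we use junctions that follow the lattice and visit only those we need.

As in \cite[section 5]{Pr}, split each vertex shared by two cells of $A_n$ into a path of three vertices. Assign the middle vertex to one of the two cells. The cells are now disjoint, and neighboring cells are joined by one edge. Prune this graph and rescale each component as in section 2. Then \eqref{gauge} holds for the whole graph, because $Z_{b,w}=0$ when $b$ and $w$ lie in different components.

Regard the cells as part of an infinite array whose other cells are empty. A rectangle of cells is a disk, and so is its complement. Cutting a rectangle in two gives a junction of size at most a constant times its perimeter. A single cell can be taken apart by $O(1)$ junctions of bounded size.

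Call a square of side $2^{j+1}$ a \emph{$j$-frame} if the coordinates of its corners are multiples of $2^j$. We use the frames that meet the diamond, up to the first level at which one frame contains it. There are $O(n^2/4^j)$ of them at level $j$, and each consists of four dyadic squares. Compute the signatures of all dyadic squares, of the frames, and of their halves, from the bottom up.

Next compute the signatures of the complements of the frames, from the top down. Each $j$-frame lies in a $(j+1)$-frame and is obtained from it by cutting off at most four rectangles. Each of these rectangles consists of $O(1)$ dyadic squares of side $2^j$. So one complement costs $O(1)$ gluings of size $O(2^j)$; at the top level we start in the same way from a larger rectangle whose complement is empty.

For each frame $X$, store the data of sections 2 and 3 for the junction $(\emptyset,X,V\setminus X)$ and for the junctions that cut $X$ into its four quarters. Every dyadic square of side at least 2 is itself a frame. The total cost is
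\[
\sum_j(n^2/4^j)\,2^{j\omega}\,n^{o(1)}=n^{\omega+o(1)}.
\]

For (a), a $k$-by-$k$ block lies in a frame $X$ of side $O(k)$. Decide $\partial X$ at the junction $(\emptyset,X,V\setminus X)$, and then work downwards inside $X$. By \eqref{cost}, the expected time is
\[
O\Bigl(\sum_{i\ge0}(k^2/4^i)\,2^{7i/4}\Bigr)=O(k^2).
\]

For (b) and (c), start from a dyadic square containing the diamond, and descend only into squares that meet the requested edges. A row or column meets $O(n/2^i)$ squares of side $2^i$. A set of $k$ edges meets $O(\min(k,n^2/4^i))$ of them. Multiplying by $\tilde O(2^{3i/2})$ and summing over $i$ gives $\tilde O(n^{3/2})$ and $\tilde O(n^{3/2}k^{1/4})$ respectively. This proves Theorem \ref{window}.

\section{Last thoughts}

\begin{description}
\item[1.] The strongest statement one could hope for is that a single random matching can be generated in time $N^{1+o(1)}$, preparation included. We have neither proved nor disproved this. The lower bound of \cite{CW} concerns the exact value of $Z$, whereas our table contains only rounded numbers. The step we see no way to speed up is the rescaling, which rests on the numbers $Z_{b,w_0}$.

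\item[2.] Propp asked for an extension of his methods to non-bipartite planar graphs \cite[section 9]{Pr}, and the same question arises here. The boundary matrix of such a graph is skew-symmetric with nonnegative principal Pfaffians \cite{Sp}, but this property alone does not imply a crossing lemma. Consider the $m$-by-$m$ skew-symmetric matrix with ones above the diagonal. Its even principal submatrices have Pfaffian 1 and inverses of norm at most $m$. So any skew-symmetric perturbation with entries below $m^{-2}$ keeps the Pfaffians positive, and such a perturbation can give two crossing blocks large rank.

\item[3.] If a junction could be handled in time $\tilde O(s)$, the argument of section 8 would generate a cross-section of $A_n$ in time $\tilde O(n)$. The circuits are already small enough; the remaining cost is that of nested dissection on them.

\item[4.] We have made no effort to keep the constants small, and we have not implemented the method. Lemma \ref{sound} shows that exactness depends only on tests made at run time, so more economical parameters could be tried without biasing the samples.
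\end{description}

\end{document}
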